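\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\h}{\mathbf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathscr M(\psi)_{\mathcal D}^C}
\newcommand{\Mod}{Mod\text{-}}

\title{A short proof of the structure theorem for\\
cleft Galois extensions of linear categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\D$ be a small linear category whose morphism spaces are comodules over a
coalgebra $C$ and admit cleaving maps. Balodi, Banerjee and Ray determined when
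$\D$ is a $C$-Galois extension of its subcategory $\E$ of coinvariants, and showed
that entwined modules are then equivalent to $\E$-modules. We give a short,
self-contained proof under a weaker hypothesis. It uses no corings, flatness,
descent or Morita contexts.
\end{abstract}

\smallskip
{\bf MSC(2020) Subject Classification:} 16T15, 18E05

\section{Introduction}

The aim of this paper is to simplify the proof of the main theorem of Balodi,
Banerjee and Ray \cite{BBR} on coalgebra Galois extensions of linear categories.
We are guided by a geometric picture. If $X\longrightarrow Y$ is a principal
$G$-bundle, quasi-coherent sheaves on $Y$ are recovered from equivariant sheaves
on $X$ by faithfully flat descent. If the bundle has a section, however, then
$X\cong Y\times G$ and no descent is needed.

\smallskip
In algebra, the first statement becomes the theorem of Schneider \cite{Schn} on
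faithfully flat Hopf-Galois extensions. The role of a section is played by a
\emph{cleaving map}, i.e., a convolution invertible comodule map (see Doi and
Takeuchi \cite{DT}). The result we prove concerns cleaving maps for a small
$K$-linear category $\D$ and a $K$-coalgebra $C$. All terms are defined in
Sections 2 and 3.

\begin{mainthm}[see \ref{main}]
Suppose that each $\D(X,Y)$ is a right $C$-comodule, and let $\E\subseteq\D$ be the
subcategory of coinvariants. Suppose that cleaving maps
$\Phi_{XZ}:C\longrightarrow\D(X,Z)$, with inverses $\Phi'_{ZX}$, are given for all
$(X,Z)$ in a set $S\subseteq Ob(\D)^2$ containing the diagonal. Then, these
conditions are equivalent:
\begin{itemize}
\item[(i)] The extension $\E\subseteq\D$ is $C$-Galois.
\item[(ii)] For some entwining structure $(\D,C,\psi)$, every $\D(-,Y)$ is an
entwined module with its given coactions.
\item[(iii)] $f_0\Phi'_{ZX}(f_1)\in\E(Z,Y)$ whenever $f\in\D(X,Y)$ and $(X,Z)\in S$.
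\end{itemize}
When they hold, $\psi$ is unique and the category $\Ent$ of entwined modules is
equivalent to $\Mod\E$.
\end{mainthm}

Taking $S=Ob(\D)^2$ gives \cite[Theorem 5]{BBR}. The definition in \cite{BBR} also
asks that the inverses $\Phi'_{ZX}$ be colinear, which we do not need.

\smallskip
Entwining structures are due to Brzezi\'nski and Majid \cite{BM}. When $\D$ has one
object, (i)$\Rightarrow$(ii) was proved by Brzezi\'nski and Hajac
\cite[Theorem 2.7]{BH} through calculations with the translation map. The
equivalence of (i)--(iii) in that case is due to Brzezi\'nski
\cite[Proposition 2.3]{Br99}, whose proof rests on the auxiliary identity
\begin{equation}\label{aux}
\psi(c_1\otimes\Phi'(c_2))=\Phi'(c)\rho(id).
\end{equation}
The equivalence of categories has been reached through descent for Galois corings
\cite[Theorem 5.6]{Br02} and through Morita contexts (see \cite[Theorem 4.5]{CVW},
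\cite{Abu}, \cite{BV}). For several objects, the proof in \cite{BBR} appeals to the
argument of \cite{BH} and establishes \eqref{aux}. It then identifies two corings,
introduces group-like collections, proves faithful flatness and carries out descent.

\smallskip
Our proof runs as follows. For an entwined module $\N$, we show that
$n_0\Phi'(n_1)$ is coinvariant by cancelling $\Phi$ from a one-line identity. This
makes \eqref{aux} unnecessary. As a result, we have bijections
\begin{equation*}
\beta:\N^{co}(X)\otimes C\longrightarrow\N(X)\qquad\qquad
\kappa:\M(X)\otimes C\longrightarrow(\M\otimes_\E h)(X)
\end{equation*}
where $\kappa$ comes from $\beta$ by tensoring with an $\E$-module $\M$. Three maps
have to be inverted: the canonical map $can$, and the counit $\nu$ and unit $\mu$ of
the proposed equivalence. They satisfy
\begin{equation*}
(can\circ\kappa)(g\otimes c)=g\Phi(c_1)\otimes c_2\qquad\quad
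\nu\circ\kappa=\beta\qquad\quad \beta\circ(\mu\otimes id_C)=\kappa.
\end{equation*}
Each identity holds by inspection, and each forces one of the three maps to be
bijective. The last two take the place of the descent or Morita argument.

\smallskip
Several ingredients are borrowed. The element $n_0\Phi'(n_1)$ and the map $\beta$ go
back to the fundamental theorem of Hopf modules \cite{LS} and to the normal basis
theorem for cleft extensions (see \cite{DT}, \cite{Br99}, \cite{Abu}, \cite{CVW}).
The formula for $can\circ\kappa$ is familiar for Hopf algebras (see \cite{DT},
\cite{Scha}). Constructing $\psi$ by transporting a module structure along $can$ is
an idea from \cite[\S 2]{Br02}, based on an observation of Takeuchi. What we
contribute is the shorter route from these ingredients to the theorem.

\smallskip
The proof occupies Sections 2 and 3 and uses none of the results cited above.
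Section 4 is independent of it. There, for completeness, we also prove the
separability and Frobenius criteria \cite[Theorems 1--3]{BBR}.

\smallskip
\textbf{Notations:} We fix a field $K$, a $K$-coalgebra $(C,\Delta,\eps)$ and a small
$K$-linear category $\D$. We put $\D(X,Y)=Hom_\D(X,Y)$ and $\h_Y=\D(-,Y)$. Every
coaction is a right $C$-coaction and is denoted by $\rho$. We write
$\Delta(c)=c_1\otimes c_2$ and $\rho(n)=n_0\otimes n_1$, with sums understood.

\section{Entwining structures and coinvariants}

In this section, we recall the definitions of \cite{BBR} and set up the two functors.
A (right) $\D$-module is a $K$-linear functor $\N:\D^{op}\longrightarrow Vect_K$. For
$n\in\N(Y)$, $f\in\D(X,Y)$ and $c\in C$, we write $nf:=\N(f)(n)$ and
$n(f\otimes c):=nf\otimes c$.

\begin{definition}
An entwining structure $(\D,C,\psi)$ is a family of linear maps
$\psi:C\otimes\D(X,Y)\longrightarrow\D(X,Y)\otimes C$, written
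$\psi(c\otimes f)=f_\psi\otimes c^\psi=f_\Psi\otimes c^\Psi$, such that
\begin{align}
(gf)_\psi\otimes c^\psi&=g_\psi f_\Psi\otimes c^{\psi\Psi}
&\psi(c\otimes id_X)&=id_X\otimes c\label{E1}\\
f_\psi\otimes\Delta(c^\psi)&=f_{\psi\Psi}\otimes{c_1}^\Psi\otimes{c_2}^\psi
&\eps(c^\psi)f_\psi&=\eps(c)f.\label{E2}
\end{align}
\end{definition}

By \eqref{E1} alone, the rule $(n\otimes c)f:=nf_\psi\otimes c^\psi$ makes
$\N\otimes C$ a $\D$-module, functorially in $\N$. Given \eqref{E1}, the conditions
\eqref{E2} say exactly that
\begin{equation}\label{lin}
id\otimes\Delta:\N\otimes C\longrightarrow(\N\otimes C)\otimes C\qquad\text{and}\qquad
id\otimes\eps:\N\otimes C\longrightarrow\N
\end{equation}
are module maps. It is enough to know this for the modules $\N=\h_Y$, since applying
the two maps to $(id_Y\otimes c)f$ then gives \eqref{E2}.

\begin{definition}
A module with coactions is a $\D$-module $\N$ with a comodule structure on each
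$\N(X)$, no compatibility being required. It is entwined if $\rho(nf)=\rho(n)f$ for
all $n$ and $f$. Entwined modules and objectwise colinear module maps form the
category $\Ent$.
\end{definition}

Until the end of Section 3, we assume that each $\D(X,Y)$ is a comodule, so that each
$\h_Y$ is a module with coactions. We call an entwining structure \emph{compatible} if
it makes every $\h_Y$ entwined. The \emph{coinvariants} of a module with coactions
$\N$, and those of $\D$, are
\begin{equation*}
\N^{co}(Y):=\{n\in\N(Y)\mid\rho(nf)=n\rho(f)\text{ for every $f$ with target $Y$}\}
\qquad \E(X,Y):=\h_Y^{co}(X).
\end{equation*}
If $n$ and $e$ are coinvariant, then $\rho(nef)=n\rho(ef)=ne\rho(f)$. Hence, $\E$ is a
subcategory with the same objects as $\D$, and $\N^{co}$ is an $\E$-module.

\smallskip
For an $\E$-module $\M$, the space $(\M\otimes_\E h)(X):=\M\otimes_\E\D(X,-)$ is the
quotient of $\bigoplus_Y\M(Y)\otimes\D(X,Y)$ by the relations
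$me\otimes g=m\otimes eg$ for $e$ in $\E$. Since $\rho(eg)=e\rho(g)$, the formulas
\begin{equation*}
(m\otimes g)f:=m\otimes gf\qquad\qquad\rho(m\otimes g):=(m\otimes g_0)\otimes g_1
\end{equation*}
make $\M\otimes_\E h$ a module with coactions. For the same reason, the following map
is well defined.

\begin{definition}
The extension $\E\subseteq\D$ is $C$-Galois if, for all $X$ and $Y$, the map
\begin{equation*}
can:\h_Y\otimes_\E\D(X,-)\longrightarrow\D(X,Y)\otimes C\qquad
u\otimes g\mapsto u\rho(g)
\end{equation*}
is bijective.
\end{definition}

The map $can$ is always colinear and natural in $Y$, so this agrees with the
definition in \cite{BBR}.

\begin{lemma}\label{functors}
For a compatible entwining structure, we have functors
$-\otimes_\E h:\Mod\E\longrightarrow\Ent$ and $(-)^{co}:\Ent\longrightarrow\Mod\E$,
and natural transformations
\begin{equation*}
\mu_\M:\M\longrightarrow(\M\otimes_\E h)^{co},\quad m\mapsto m\otimes id\qquad\qquad
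\nu_\N:\N^{co}\otimes_\E h\longrightarrow\N,\quad n\otimes g\mapsto ng.
\end{equation*}
\end{lemma}
\begin{proof}
By definition, $\rho(m\otimes g)=(m\otimes id)\rho(g)$. This says that $m\otimes id$ is
coinvariant. Together with $\rho(gf)=\rho(g)f$, it also shows that $\M\otimes_\E h$ is
entwined. Morphisms in $\Ent$ preserve coinvariants, and $\mu$ and $\nu$ are plainly
natural module maps. Finally, $\nu_\N$ is colinear by the definition of $\N^{co}$.
\end{proof}

\section{Galois extensions and cleaving maps}

We begin with the entwining structure of a Galois extension \cite[Theorem 4]{BBR},
which does not involve cleaving maps.

\begin{theorem}\label{galent}
A $C$-Galois extension $\E\subseteq\D$ has exactly one compatible entwining structure.
\end{theorem}
\begin{proof}
The elements $u\rho(g)$ span $\D(X,Y)\otimes C$. Any compatible $\psi$ satisfies
\begin{equation}\label{forced}
(u\rho(g))f=u\rho(gf)\qquad\qquad\psi(c\otimes f)=(id\otimes c)f,
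\end{equation}
which proves uniqueness.

\smallskip
For existence, we transport the $\D$-action on $\h_Y\otimes_\E h$ along $can$. This
gives an action on $\h_Y\otimes C$ satisfying the first formula in \eqref{forced}, and
we define $\psi$ by the second. The action commutes with composition on the left, so
$(g\otimes c)f=gf_\psi\otimes c^\psi$. Its associativity and unit laws therefore give
\eqref{E1}. By \eqref{forced}, each $u\in\D(Z,Y)$ determines a module map
$q_u:\h_Z\longrightarrow\h_Y\otimes C$, $g\mapsto u\rho(g)$. In particular,
$\rho=q_{id}$ is a module map, which is the compatibility condition. Further,
\begin{equation*}
(id\otimes\Delta)\circ q_u=(q_u\otimes id_C)\circ\rho\qquad\text{and}\qquad
(id\otimes\eps)\circ q_u=(g\mapsto ug)
\end{equation*}
are module maps. As the images of the $q_u$ span $\h_Y\otimes C$, the maps \eqref{lin}
are module maps for $\N=\h_Y$. This proves \eqref{E2}.
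\end{proof}

\begin{definition}
A colinear map $\Phi:C\longrightarrow\D(X,Z)$ is a cleaving map if there is a linear map
$\Phi':C\longrightarrow\D(Z,X)$, called its inverse, with
$\Phi'(c_1)\Phi(c_2)=\eps(c)id_X$ and $\Phi(c_1)\Phi'(c_2)=\eps(c)id_Z$.
\end{definition}

For the next two lemmas, we fix such a $\Phi$ and a module with coactions $\N$. We define
$p:\N(X)\longrightarrow\N(Z)$ by $p(n):=n_0\Phi'(n_1)$, so that
\begin{equation}\label{expand}
p(n_0)\Phi(n_1)=n_0\Phi'(n_1)\Phi(n_2)=n.
\end{equation}

\begin{lemma}\label{cancel}
If $\N$ is entwined over a compatible entwining structure, then $p$ takes values in
$\N^{co}(Z)$.
\end{lemma}
\begin{proof}
For $m\in\N(Z)$, we put $\delta(m):=\rho(m)-m\rho(id_Z)\in(\N\otimes C)(Z)$. Since $\N$
and $\h_Z$ are entwined,
\begin{equation*}
\delta(m)f=\rho(mf)-m\rho(f)
\end{equation*}
for every $f$ with target $Z$. Thus, it suffices to show that $\delta\circ p=0$. The
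same formula, the colinearity of $\Phi$ and \eqref{expand} give, for every $n\in\N(X)$,
\begin{equation*}
\delta(p(n_0))\Phi(n_1)=\rho\big(p(n_0)\Phi(n_1)\big)-p(n_0)\Phi(n_1)\otimes n_2
=\rho(n)-n_0\otimes n_1=0.
\end{equation*}
Hence, $\delta(p(n))=\delta(p(n_0))\Phi(n_1)\Phi'(n_2)=0$.
\end{proof}

\begin{lemma}\label{basis}
If $p$ takes values in $\N^{co}(Z)$, then the following map is bijective:
\begin{equation*}
\beta_\N:\N^{co}(Z)\otimes C\longrightarrow\N(X)\qquad m\otimes c\mapsto m\Phi(c).
\end{equation*}
\end{lemma}
\begin{proof}
By \eqref{expand}, the map $n\mapsto p(n_0)\otimes n_1$ is a right inverse of $\beta_\N$.
For coinvariant $m$, we have $\rho(m\Phi(c))=m\Phi(c_1)\otimes c_2$. The same map
therefore sends $m\Phi(c)$ to $m\Phi(c_1)\Phi'(c_2)\otimes c_3=m\otimes c$.
\end{proof}

\begin{theorem}\label{main}
Let $S\subseteq Ob(\D)^2$ contain the diagonal. For each $(X,Z)\in S$, let
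$\Phi_{XZ}:C\longrightarrow\D(X,Z)$ be a cleaving map with inverse $\Phi'_{ZX}$. Then,
these conditions are equivalent:
\begin{itemize}
\item[(i)] The extension $\E\subseteq\D$ is $C$-Galois.
\item[(ii)] There is a compatible entwining structure $(\D,C,\psi)$.
\item[(iii)] $f_0\Phi'_{ZX}(f_1)\in\E(Z,Y)$ whenever $f\in\D(X,Y)$ and $(X,Z)\in S$.
\end{itemize}
When they hold, $\psi$ is unique, and $-\otimes_\E h$ and $(-)^{co}$ are quasi-inverse
equivalences between $\Mod\E$ and $\Ent$.
\end{theorem}
\begin{proof}
Theorem \ref{galent} gives (i)$\Rightarrow$(ii) and the uniqueness of $\psi$. Lemma
\ref{cancel} with $\N=\h_Y$ gives (ii)$\Rightarrow$(iii). From now on, we fix an arbitrary
object $X$ and use only $\Phi:=\Phi_{XX}$.

\smallskip
(iii)$\Rightarrow$(i) By Lemma \ref{basis} for the modules $\h_Y$, the rule
$e\otimes c\mapsto e\Phi(c)$ is an isomorphism $\E(X,-)\otimes C\longrightarrow\D(X,-)$
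of left $\E$-modules. We tensor it with an $\E$-module $\M$. Since
$\M\otimes_\E\E(X,-)\cong\M(X)$, we get a bijection
\begin{equation*}
\kappa_\M:\M(X)\otimes C\longrightarrow(\M\otimes_\E h)(X)\qquad
m\otimes c\mapsto m\otimes\Phi(c).
\end{equation*}
When $\M$ is the restriction of $\h_Y$ to $\E$, the composite $can\circ\kappa_\M$ is
$g\otimes c\mapsto g\Phi(c_1)\otimes c_2$. This has the inverse
$g\otimes c\mapsto g\Phi'(c_1)\otimes c_2$, so $can$ is bijective.

\smallskip
Now suppose that (i)--(iii) hold. By Lemmas \ref{cancel} and \ref{basis}, $\beta$ is
bijective for every entwined module. For $\N\in\Ent$ and $\M\in\Mod\E$, we have
\begin{equation*}
\nu_\N(X)\circ\kappa_{\N^{co}}=\beta_\N\qquad\qquad
\beta_{\M\otimes_\E h}\circ(\mu_\M(X)\otimes id_C)=\kappa_\M.
\end{equation*}
Indeed, both sides of the first identity send $n\otimes c$ to $n\Phi(c)$, and both sides
of the second send $m\otimes c$ to $m\otimes\Phi(c)$. Hence, $\nu_\N(X)$ and
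$\mu_\M(X)\otimes id_C$ are bijective. As $K$ is a field, $\mu_\M(X)$ is bijective too.
(If $C=0$, all morphism spaces and all modules are zero.) Thus, the natural
transformations of Lemma \ref{functors} are isomorphisms.
\end{proof}

\section{Separability and Frobenius criteria}

We now turn to the remaining theorems in the introduction of \cite{BBR}. Their
one-object versions, and the formulas for $\upsilon$ and $\omega$ below, are in
\cite{BCMZ} and \cite[\S\S 3--4]{Br02}. Here, $(\D,C,\psi)$ is any entwining structure,
and no coactions on $\D$ are assumed.

\smallskip
Let $\F:\Ent\longrightarrow\Mod\D$ forget the coactions. By \eqref{lin},
$\G(\N):=\N\otimes C$ is entwined with coaction $id\otimes\Delta$. The functor $\G$ is
right adjoint to $\F$, with unit $\rho$ and counit $id\otimes\eps$; the triangle
identities are the counit laws. We use Rafael's theorem \cite[Theorem 1.2]{Raf}: a left
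adjoint is separable if and only if the unit has a natural retraction, and a right adjoint
is separable if and only if the counit has a natural section.

\smallskip
We put $V:=Nat(\G\F,1)$, $W:=Nat(1,\F\G)$ and $W_1:=Nat(h,h\otimes C)$, where $h$ and
$h\otimes C$ are the functors $Y\mapsto\h_Y$ and $Y\mapsto\h_Y\otimes C$ from $\D$ to
$\Mod\D$. Let $V_1$ be the space of families of linear maps
$\theta_X:C\otimes C\longrightarrow\D(X,X)$ such that, for all $f\in\D(Y,X)$ and
$c,d\in C$,
\begin{equation}\label{theta}
\theta_X(c\otimes d)f=f_{\psi\Psi}\theta_Y(c^\Psi\otimes d^\psi)\qquad
\theta_X(c\otimes d_1)\otimes d_2=\theta_X(c_2\otimes d)_\psi\otimes{c_1}^\psi.
\end{equation}

\begin{lemma}\label{test}
Let $T$ be a vector space. A linear map $t:C\longrightarrow\D(Y,X)\otimes T$ is
determined by the elements $m_0t(m_1)\in\M(Y)\otimes T$, for $\M\in\Ent$ and $m\in\M(X)$.
\end{lemma}
\begin{proof}
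For $m=id_X\otimes c$ in $\G(\h_X)$, the map $id\otimes\eps\otimes id_T$ sends
$m_0t(m_1)$ to $t(c)$, by \eqref{lin}.
\end{proof}

\begin{theorem}\label{sep}
(a) We have $V\cong V_1$. The functor $\F$ is separable exactly when some $\theta\in V_1$
satisfies $\theta_X\circ\Delta=\eps\cdot id_X$ for all $X$.

(b) We have $W\cong W_1$. The functor $\G$ is separable exactly when some $\eta\in W_1$
satisfies $(id\otimes\eps)\eta=id_h$.
\end{theorem}
\begin{proof}
(a) Given $\upsilon\in V$, we put
$\theta_X(c\otimes d):=(id\otimes\eps)\upsilon_{\G(\h_X)}(id_X\otimes c\otimes d)$.
Naturality along the map $\h_X\longrightarrow\N$ determined by $n\in\N(X)$ gives
\begin{equation}\label{cofree}
(id\otimes\eps)\upsilon_{\G(\N)}(n\otimes c\otimes d)=n\theta_X(c\otimes d).
\end{equation}
Naturality along $\rho:\M\longrightarrow\M\otimes C$, followed by $id\otimes\eps$, then
gives
\begin{equation}\label{ups}
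\upsilon_\M(m\otimes d)=m_0\theta_X(m_1\otimes d).
\end{equation}
Conversely, for an arbitrary family $\theta$, formula \eqref{ups} defines linear maps that
are natural in $\M$. They determine $\theta$ by Lemma \ref{test}. They are module maps,
colinear, and retractions of $\rho$ if and only if, respectively,
\begin{gather*}
m_0\theta_X(m_1\otimes d)f=m_0f_{\psi\Psi}\theta_Y({m_1}^\Psi\otimes d^\psi),\\
m_0\theta_X(m_1\otimes d_1)\otimes d_2=m_0\theta_X(m_2\otimes d)_\psi\otimes{m_1}^\psi,
\qquad m_0\theta_X(m_1\otimes m_2)=m_0\eps(m_1).
\end{gather*}
By Lemma \ref{test}, these are equivalent to the two conditions \eqref{theta} and to
$\theta_X\circ\Delta=\eps\cdot id_X$.

\smallskip
(b) By the Yoneda lemma, any $\omega\in W$ and any $\eta\in W_1$ have the form
$\omega_\N(n)=ne_X$ and $\eta(f)=fe_X$ for a unique family $e_X\in\D(X,X)\otimes C$. Here,
$n\in\N(X)$ and $f\in\D(X,Y)$. In both cases, a family defines module maps if and only if
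$fe_X=e_Yf$ for all such $f$. Hence, $W\cong W_1$. In both cases, being a section of
$id\otimes\eps$ means that $(id\otimes\eps)(e_X)=id_X$ for all $X$.
\end{proof}

The pair $(\F,\G)$ is called Frobenius if $\G$ is also left adjoint to $\F$.

\begin{theorem}
The pair $(\F,\G)$ is Frobenius exactly when there are $\theta\in V_1$ and $\eta\in W_1$
such that, writing $\eta(f)=\hat f\otimes c_f$, we have for all $f\in\D(X,Y)$ and $d\in C$
\begin{equation}\label{frob}
\hat f\,\theta_X(c_f\otimes d)=\eps(d)f=\hat f_\psi\,\theta_X(d^\psi\otimes c_f).
\end{equation}
\end{theorem}
\begin{proof}
The pair is Frobenius if and only if some $\upsilon\in V$ and $\omega\in W$ satisfy
$\upsilon_{\G(\N)}\circ\G(\omega_\N)=id$ and $\upsilon_\M\circ\omega_\M=id$ for all $\N$
and $\M$. Let $\theta$ and $e_X=a\otimes z$ (sum understood) correspond to $\upsilon$ and
$\omega$. By adjunction, the first identity may be tested after composing with
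$id\otimes\eps$. By \eqref{cofree}, it then reads $a\theta_X(z\otimes d)=\eps(d)id_X$. By
\eqref{ups}, the second reads $m_0a_\psi\theta_X({m_1}^\psi\otimes z)=m$, which by Lemma
\ref{test} means $a_\psi\theta_X(d^\psi\otimes z)=\eps(d)id_X$. These are the equations
\eqref{frob} for $f=id_X$. They imply the general case by \eqref{E1} and \eqref{E2}, since
$\eta(f)=fa\otimes z$.
\end{proof}

Finally, let $C$ have a finite basis $\{d_i\}$, with dual basis $\{d_i^*\}$. Comodules are
then the same as left $C^*$-modules, via $c^*m=c^*(m_1)m_0$. For a comodule $L$, the axioms
\eqref{E1} and \eqref{E2} make $L\otimes\h_Y$ an entwined module, with
$(l\otimes g)f=l\otimes gf$ and $\rho(l\otimes g)=l_0\otimes\psi(l_1\otimes g)$. Its
morphisms to $\M\in\Ent$ are the maps $l\otimes g\mapsto\xi(l)g$ with
$\xi:L\longrightarrow\M(Y)$ colinear. Taking $L$ to be the free module $C^*$, we obtain
\begin{equation}\label{rep}
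Hom_{\Ent}(C^*\otimes\h_Y,\M)\cong\M(Y)
\end{equation}
by evaluation at $\eps\otimes id_Y$. We let $f\in\D(Y,Y')$ act by the morphism
$C^*\otimes\h_Y\longrightarrow C^*\otimes\h_{Y'}$ corresponding to $\eps\otimes f$, namely
$c^*\otimes g\mapsto\sum_ic^*({d_i}^\psi)d_i^*\otimes f_\psi g$. This makes \eqref{rep}
natural in $Y$, and gives the functor $C^*\otimes h$ of \cite{BBR}.

\begin{theorem}
For finite dimensional $C$, the pair $(\F,\G)$ is Frobenius exactly when
$C^*\otimes h\cong h\otimes C$ as functors $\D\longrightarrow\Ent$.
\end{theorem}
\begin{proof}
Since $\G\cong-\otimes_\D(h\otimes C)$, the tensor-Hom adjunction gives $\G$ a right adjoint
$\mathscr R$, with $\mathscr R(\M)(Y)=Hom_{\Ent}(\h_Y\otimes C,\M)$. The pair is Frobenius
if and only if $\mathscr R\cong\F$. By \eqref{rep} and the Yoneda lemma, this means that
$h\otimes C\cong C^*\otimes h$.
\end{proof}

\end{document}
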